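\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mdeg}{\overline{\deg}}

\begin{document}
\title{A short proof of the degree sum theorem for matchings in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a 3-uniform hypergraph on $n\ge 3s$ vertices, none of them isolated, in which $\deg(u)+\deg(v)>2(s-1)(n-1)$ whenever $u$ and $v$ lie in a common edge. Zhang, Zhao and Lu [Electron. J. Combin. 26 (4), 2019] proved that $H$ has a matching of size $s$ if $n$ is sufficiently large. We give a short, self-contained counting proof of their theorem. The proof is valid for every $n\ge 3s$.
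\end{abstract}

\maketitle

\section{Introduction}

A \emph{$3$-graph} $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of triples of vertices, called edges. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if every vertex is covered. We write $\deg(u)$ for the number of edges through a vertex $u$. Two distinct vertices are \emph{adjacent} if some edge contains both, and $\sigma_2(H)$ is the least value of $\deg(u)+\deg(v)$ over adjacent pairs $u,v$.

Degree conditions for matchings in hypergraphs have a long history. Daykin and H\"aggkvist \cite{DH} gave an early sufficient condition for a perfect matching in terms of the minimum vertex degree. For 3-graphs, the threshold was found asymptotically by H\`an, Person and Schacht \cite{HPS}, and exactly, for large $n$, by Khan \cite{Khan} and by K\"uhn, Osthus and Treglown \cite{KOT}. The last paper also treats matchings of every size $s\le n/3$.

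The corresponding Ore-type problem asks how large $\sigma_2(H)$ can be if $H$ has no matching of size $s$. For $2\le s\le n/3$, fix a set $T$ of $2s-1$ out of $n$ vertices, and let $H^2_{n,s}$ consist of the triples that meet $T$ at least twice. This 3-graph has no isolated vertex and no matching of size $s$, and $\sigma_2(H^2_{n,s})=2(s-1)(n-1)$. Zhang, Zhao and Lu showed that it is extremal for large $n$, first for $s=n/3$ in \cite{ZZL18} and then in general.

\begin{theorem}\cite{ZZL19}\label{thm:old}
For all sufficiently large $n$ and all $s\le n/3$, every $3$-graph $H$ on $n$ vertices with no isolated vertex and with $\sigma_2(H)>2(s-1)(n-1)$ has a matching of size $s$.
\end{theorem}

The proof in \cite{ZZL19} goes through a stability theorem and a hierarchy of eight small constants. It relies on three substantial earlier results: the theorem of \cite{KOT}, a stability theorem for perfect matchings from \cite{ZZL18}, and a theorem of Zhang and Lu \cite{ZL} that covers $n\ge 13s$. Later work has strengthened the case $s=n/3$, again for large $n$. Wang and Zhang \cite{WZ} obtained the stability conclusion from $\sigma_2(H)>(3/5+o(1))n^2$, and Liu, Lu, Lu and Zhang \cite{LLLZ} proved a rainbow version. Both papers use the absorbing method.

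In this paper we prove Theorem~\ref{thm:old} by exact counting, without using any earlier result. This also removes the assumption that $n$ is large, which appears to be new.

\begin{theorem}\label{thm:main}
Let $n,s$ be positive integers with $n\ge 3s$. Every $3$-graph $H$ on $n$ vertices with no isolated vertex and with $\sigma_2(H)>2(s-1)(n-1)$ has a matching of size $s$.
\end{theorem}

As observed in \cite{ZZL18}, such a theorem also settles the problem in which isolated vertices are allowed. Hence the corollary drawn in \cite{ZZL19} holds for all $n$ as well.

\begin{corollary}
Let $2\le s\le n/3$, and let $H$ be a $3$-graph on $n$ vertices with at least one edge. If $\sigma_2(H)>\max\{2(s-1)(n-1),\,2\binom{3s-2}{2}\}$, then $H$ has a matching of size $s$.
\end{corollary}

Indeed, if $H$ has $n'$ non-isolated vertices, then $2\binom{n'-1}{2}\ge\sigma_2(H)>2\binom{3s-2}{2}$. Thus $n'\ge 3s$, and Theorem~\ref{thm:main} applies to the 3-graph induced on these vertices.

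Our overall plan is that of \cite{ZZL18,ZZL19}: divide the vertices according to degree, cover a prescribed number of low-degree vertices by a matching, extend this matching, and bound the degrees of three uncovered vertices. Lemma~\ref{lem:cover} is the analogue of the covering lemma of \cite{ZZL19}, and the two cases in its proof also occur there. Lemma~\ref{lem:count} is a count of the kind used by Daykin and H\"aggkvist \cite{DH}. The bound $18$ in its proof is a special case of an observation of Aharoni and Howard \cite{AH}, used for the same purpose in \cite{ZZL18,ZZL19}.

The simplification comes from three new steps. First, an exact count of the non-edges at two vertices proves the covering lemma in all ranges at once. Second, one inequality (Claim~\ref{clm:local}) replaces the extremal lemmas on intersecting graphs and the case analysis built on them. Third, when only three vertices are uncovered, we average over four maximum matchings, so that no perfect matching theorem is needed. The argument bypasses the stability theorem of \cite{ZZL19} and does not reprove it.

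Section 2 sets up the proof and contains the counting lemma. Lemma~\ref{lem:cover} is proved in Section 3, and Theorem~\ref{thm:main} in Section 4.

\medskip
\noindent{\bf Notation.}
For distinct vertices $u,v$, let $N(u,v)=\{w:\{u,v,w\}\in E(H)\}$. For a vertex set $X$, let $D(X)=\sum_{x\in X}\deg(x)$. A triple has \emph{type $V_1V_2V_3$} if it can be written as $\{v_1,v_2,v_3\}$ with $v_i\in V_i$. The set of vertices covered by a matching $M$ is $V(M)$. In Section 4, subscripts are taken modulo $3$.

\section{Outline of the proof and preliminaries}

Suppose that $H$ is a counterexample to Theorem~\ref{thm:main}, and let $m\le s-1$ be the size of a maximum matching of $H$. Then
\begin{equation}\label{eq:hyp}
n\ge 3m+3,\qquad\text{and}\qquad \deg(u)+\deg(v)>2m(n-1)\quad\text{for all adjacent }u,v.
\end{equation}
Put
\[
U=\{v\in V(H):\deg(v)>m(n-1)\}\qquad\text{and}\qquad W=V(H)\setminus U.
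\]
By \eqref{eq:hyp}, every edge has at most one vertex in $W$. We keep this notation for the rest of the paper.

\begin{definition}
A matching is \emph{good} if it covers at least $3m+3-|U|$ vertices of $W$.
\end{definition}

\begin{lemma}\label{lem:cover}
$H$ has a good matching.
\end{lemma}

A good matching leaves at least three vertices of $U$ uncovered, and their degrees add up to more than $3m(n-1)$. We will show that, for a largest good matching, they add up to at most $3m(n-1)$. The next lemma reduces this task to a bound for each single edge of the matching.

\begin{lemma}\label{lem:count}
Let $M$ be a matching such that no larger matching covers all of $V(M)$. Let $R=V(H)\setminus V(M)$, and let $X\subseteq R$ with $|X|=3$. For $e\in M$, let $h(e)$ be the number of edges of type $eXR$. Then
\[
D(X)\le 9|M|^2+\sum_{e\in M}h(e).
\]
\end{lemma}

\begin{proof}
No edge lies inside $R$. So an edge that meets $X$ has type $XXV(M)$, $X(R\setminus X)V(M)$ or $XV(M)V(M)$. It contributes $2,1,1$, respectively, to $D(X)$, and $1,1,0$ to $\sum_e h(e)$. Hence $D(X)-\sum_e h(e)$ is the number of edges of the first and third types. Each of these lies in $X\cup e$ for some $e\in M$, or has type $Xef$ for distinct $e,f\in M$.

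The $18$ triples in $X\cup e$ other than $X$ and $e$ form $9$ complementary pairs. By the assumption on $M$, each pair contains at most one edge. The $27$ triples of type $Xef$ fall into $9$ partitions of $X\cup e\cup f$: index each of $X,e,f$ by $\mathbb Z_3$ and take the orbits of the simultaneous cyclic shift. Each partition contains at most two edges, which gives at most $18$ edges of type $Xef$. Altogether we have at most $9|M|+18\binom{|M|}{2}=9|M|^2$ edges.
\end{proof}

\section{Proof of Lemma \ref{lem:cover}}

Call a triple \emph{missing} if it has at most one vertex in $W$ and is not an edge. Let $\mdeg(v)$ be the number of missing triples that contain $v$. For $u\in U$ and $w\in W$,
\[
\deg(u)+\mdeg(u)+\deg(w)+\mdeg(w)=\binom{|U|-1}{2}+(|U|-1)|W|+\binom{|U|}{2}=(|U|-1)(n-1).
\]
With $r=|U|-1-2m$, it follows from \eqref{eq:hyp} that
\begin{equation}\label{eq:upper}
\mdeg(u)+\mdeg(w)<r(n-1)\qquad\text{for all adjacent }u\in U,\ w\in W.
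\end{equation}

Take a largest matching $M$ consisting of edges of type $UUW$, and put
\[
k=|M|,\qquad A=U\setminus V(M),\qquad B=W\setminus V(M),\qquad a=|A|,\qquad b=|B|.
\]
Thus $n=3k+a+b$. Suppose that $M$ is not good, so that $k+|U|\le 3m+2$. Then $b=n-|U|-k\ge1$. A vertex of $B$ is not isolated, so it is adjacent to a vertex of $U$, and \eqref{eq:upper} forces $r\ge1$. On the other hand,
\[
3r=3|U|-3-6m\le 3|U|-3-2(k+|U|-2)=a+1.
\]
In particular $a\ge2$.

We will find adjacent vertices $u\in U$ and $w\in B$ such that
\begin{equation}\label{eq:lower}
\mdeg(u)+\mdeg(w)\ge (a+1)k+\binom a2+(a-1)b.
\end{equation}
This suffices. Since $a\ge2$, both $a/2$ and $a-1$ are at least $(a+1)/3$. So the right side of \eqref{eq:lower} is at least $\frac{a+1}{3}\bigl(3k+(a-1)+b\bigr)\ge r(n-1)$, contrary to \eqref{eq:upper}.

\medskip
\noindent{\bf Case 1.} There is no adjacent pair with one vertex in $A$ and one in $B$.

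Take any $w\in B$ and any $u$ adjacent to $w$. Then $u\in U\setminus A$. The $ab$ triples of type $\{u\}AB$ are missing, and so are the $\binom a2+2ak$ triples of type $\{w\}AU$. This gives \eqref{eq:lower}.

\medskip
\noindent{\bf Case 2.} Some $u\in A$ is adjacent to some $w\in B$.

By the choice of $M$, all triples of type $AAB$ are missing. They contribute $(a-1)b$ to $\mdeg(u)$ and $\binom a2$ to $\mdeg(w)$.

Now let $e=\{p,q,v\}\in M$ with $v\in W$. The set $S=(A\setminus\{u\})\cup\{q\}$ has $a\ge2$ elements. Choose a permutation $\pi$ of $S$ without fixed points and a vertex $y\in A\setminus\{u\}$, and consider the $a+1$ pairs of triples
\[
\{u,v,x\},\ \{w,p,\pi(x)\}\quad (x\in S),\qquad\text{and}\qquad \{u,v,p\},\ \{w,q,y\}.
\]
These $2(a+1)$ triples are distinct and have type $UUW$. Each contains $u$ or $w$, meets $e$, and meets no other edge of $M$. The two triples of a pair are disjoint, so at least one of them is missing, or else they could replace $e$ in $M$. Thus every $e\in M$ accounts for $a+1$ further missing triples through $u$ or $w$, and \eqref{eq:lower} follows. \qed

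\section{Proof of Theorem \ref{thm:main}}

By Lemma~\ref{lem:cover} we can choose a largest good matching $M$. Put $j=m-|M|\ge0$ and $R=V(H)\setminus V(M)$. Then
\begin{equation}\label{eq:free}
|R\cap U|=|U|-3|M|+|V(M)\cap W|\ge 3j+3.
\end{equation}
We call $M$ \emph{tight} if equality holds here, that is, if $M$ covers exactly $3m+3-|U|$ vertices of $W$. Fix a set $X=\{x_0,x_1,x_2\}\subseteq R\cap U$ and put $Z=R\setminus X$. Any matching that covers $V(M)$ is good, so Lemma~\ref{lem:count} applies to $M$ and $X$. Let $h(e)$ be as in that lemma.

\begin{claim}\label{clm:local}
$h(e)\le 3(|Z|+2+3j)$ for every $e\in M$.
\end{claim}

The theorem follows at once from this claim. Since $n-1=3|M|+|Z|+2$ and $X\subseteq U$, Lemma~\ref{lem:count} gives
\begin{align*}
3m(n-1)<D(X)&\le 9|M|^2+3|M|(|Z|+2+3j)\\
&=3|M|(n-1)+9j|M|\le 3(|M|+j)(n-1)=3m(n-1),
\end{align*}
a contradiction.

\begin{proof}[Proof of Claim \ref{clm:local}]
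Write $e=\{v_0,v_1,v_2\}$ with $v_1,v_2\in U$.

\medskip
\noindent{\bf Case 1.} $Z\ne\emptyset$.

Let $Z'=Z\cap U$ if $M$ is tight, and $Z'=\emptyset$ otherwise. By \eqref{eq:free}, $|Z'|\le3j$. Define
\[
N_0=N(v_0,x_0)\cap Z,\qquad N_1=N(v_1,x_1)\cap (Z\setminus Z'),\qquad N_2=N(v_2,x_2)\cap Z.
\]
These sets have the following property.
\begin{itemize}
\item[$(*)$] If $t\in N_i$, then every edge in $e\cup R$ that contains $v_{i+1}$ meets $\{v_i,x_i,t\}$.
\end{itemize}
Otherwise we could replace $e$ by two disjoint edges, and it is enough to check that the resulting larger matching is good. The only vertex of $W$ that can become uncovered is $v_0$, so this is clear unless $M$ is tight. If $i\in\{0,2\}$, then $v_0\in\{v_i,v_{i+1}\}$ stays covered. If $M$ is tight and $i=1$, then $t$ is a newly covered vertex of $W$. This proves $(*)$.

Let $\varepsilon_i=1$ if $\{v_{i+1},x_{i+1},x_{i+2}\}$ is an edge, and $\varepsilon_i=0$ otherwise. By $(*)$, $\varepsilon_i=1$ forces $N_i=\emptyset$, so $|N_i|+\varepsilon_i\le\max\{|N_i|,1\}$. Also by $(*)$, we cannot choose distinct vertices $t\in N_i$ and $t'\in N_{i+1}$, so at most one of $N_0,N_1,N_2$ has more than one element. Since $|Z|\ge1$, we obtain
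\[
\sum_{i=0}^2\bigl(|N(v_i,x_i)\cap Z|+\varepsilon_i\bigr)\le |Z'|+\sum_{i=0}^2\max\{|N_i|,1\}\le 3j+|Z|+2.
\]
Add up this inequality over the three cyclic shifts of the labelling of $X$. Every edge of type $eXR$ has the form $\{v_i,x_\ell,t\}$ with $t\in Z$, or the form $\{v_i,x_\ell,x_{\ell+1}\}$, and so is counted exactly once on the left. The claim follows.

\medskip
\noindent{\bf Case 2.} $Z=\emptyset$.

Here $n=3|M|+3$, so $|M|=m$ and $n=3m+3$ by \eqref{eq:hyp}. Suppose that $h(e)\ge7$. Then at most two of the nine triples of type $eXX$ are non-edges. Hence, after a cyclic shift of the labelling of $X$, the three triples
\[
f_i=\{v_i,x_{i+1},x_{i+2}\}\qquad(i=0,1,2)
\]
are all edges. Let $Y=X\cup e$. For a set $P$ of pairs of vertices, write $c(P)=\sum_{\{u,v\}\in P}|N(u,v)|$.

We first show that
\begin{equation}\label{eq:pairs}
c(P)\le 6m\qquad\text{whenever $P$ is a partition of $Y$ into three pairs.}
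\end{equation}
The $12$ triples in $Y$ that contain a pair of $P$ form $6$ partitions of $Y$, so at most $6$ of them are edges. For each $f\in M\setminus\{e\}$, the $9$ triples made of a pair of $P$ and a vertex of $f$ form $3$ partitions of $Y\cup f$, so again at most $6$ of them are edges. Both bounds hold because $H$ has no perfect matching. Summing them gives \eqref{eq:pairs}.

Now consider the four maximum matchings $M$ and $(M\setminus\{e\})\cup\{f_i\}$ for $i=0,1,2$. Their sets of uncovered vertices are $X$ and $X_i=\{x_i,v_{i+1},v_{i+2}\}$, respectively. For each of these four triples $X'$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:four}
D(X')\le 9m^2+c\left(\tbinom{X'}{2}\right).
\end{equation}
Every vertex of $Y$ lies in exactly two of the four triples. The pairs inside these triples are $x_ix_\ell$, $v_iv_\ell$ and $x_iv_\ell$ with $i\ne\ell$, each occurring once. These $12$ pairs split into four partitions of $Y$, namely
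\[
\{x_0v_1,\ x_1v_2,\ x_2v_0\}\qquad\text{and}\qquad\{x_iv_{i+2},\ x_{i+1}x_{i+2},\ v_iv_{i+1}\}\quad(i=0,1,2).
\]
Adding the four inequalities \eqref{eq:four} and using \eqref{eq:pairs}, we get
\[
2D(Y)\le 36m^2+24m=12m(n-1).
\]
However, $x_i$ and $v_{i+1}$ are adjacent, since both lie in $f_{i+1}$. So $Y$ is a disjoint union of three adjacent pairs, and $D(Y)>6m(n-1)$ by \eqref{eq:hyp}. This contradiction shows that $h(e)\le6$, as required.
\end{proof}

With Claim~\ref{clm:local} established, Theorem~\ref{thm:main} is proved.

\end{document}
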